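\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Wt}{\widetilde W^{s,p}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}

\title[Exterior reconstruction for fractional $p$-Laplace equations]{A short proof of exterior reconstruction for a fractional $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kar, Lin and Zimmermann which recovers the diagonal values of the coefficient of a fractional $p$-Laplace equation from exterior measurements. The measured energy lies between the energy of the datum on the measurement set and its energy on the whole space. For the dilates of one bump function, both bounds tend to the desired value by dominated convergence. The proof never estimates the difference between a solution and its datum, it treats all $1<p<\infty$ at once, and it needs continuity of the coefficient at one point only.

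\medskip
\noindent{\bf Keywords.} Inverse problems, exterior determination, fractional $p$-Laplacian, Dirichlet principle.

\noindent{\bf Mathematics Subject Classification (2020)}: Primary 35R30; secondary 35R11.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the recovery of the coefficient $\sigma$ in the exterior value problem
\begin{equation}\label{eq:pde}
\begin{cases}
\Div_s(\sigma|d_su|^{p-2}d_su)=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e:=\R^n\setminus\overline\Omega .
\end{cases}
\end{equation}
Throughout, $n\ge1$, $0<s<1$, $1<p<\infty$, the set $\Omega\subset\R^n$ is open and bounded, and $\sigma\colon\R^n\times\R^n\to\R$ is a measurable function with
\begin{equation}\label{eq:ell}
\lambda\le\sigma\le\lambda^{-1}
\end{equation}
for some $\lambda>0$. The operators $d_s$ and $\Div_s$ are recalled in Section~\ref{sec:prelim}. If $u_f$ solves \eqref{eq:pde}, the \emph{Dirichlet-to-Neumann} (DN) map acts by
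\[
\langle\Lambda_\sigma f,g\rangle=\int_{\R^{2n}}\sigma(x,y)|u_f(x)-u_f(y)|^{p-2}\frac{(u_f(x)-u_f(y))(g(x)-g(y))}{|x-y|^{n+sp}}\,dxdy .
\]

\begin{question}
Let $W\subset\Omega_e$ be open and $x_0\in W$. Can $\sigma(x_0,x_0)$ be computed from the numbers $\langle\Lambda_\sigma f,f\rangle$ with $f\in C_c^\infty(W)$?
\end{question}

Kar, Lin and Zimmermann \cite{KLZ} showed that it can, under continuity assumptions on $\sigma$. Our purpose is to give a simpler proof of their theorem.

\subsection{The \texorpdfstring{$p$}{p}-Calder\'on problem}

The local model for this question is boundary determination for $\operatorname{div}(\gamma|\nabla u|^{p-2}\nabla u)=0$. It goes back to Kohn and Vogelius \cite{KV} for $p=2$ and to Salo and Zhong \cite{SZ} for general $p$. Both use boundary data concentrating at a point, and both need information on the corresponding solutions inside $\Omega$, because that is where all the energy lies. Comparison of energies through the Dirichlet principle is also a familiar tool in this subject, for instance in the monotonicity method \cite{BHKS}.

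\subsection{Nonlocal inverse problems}

The fractional Calder\'on problem was introduced in \cite{GSU}. For $p=2$ and $\sigma(x,y)=\gamma^{1/2}(x)\gamma^{1/2}(y)$, exterior reconstruction is due to Covi, Railo and Zimmermann \cite{CRZ}. The regularity assumptions were lowered in \cite{RZ}, Uhlmann and Zimmermann \cite{UZ} recently treated Lebesgue points of bounded conductivities, and a discrete version with rates is given in \cite{DRR}.

These works and \cite{KLZ} follow a common plan. One takes concentrating data $\Phi_N$, proves the elliptic estimate
\begin{equation}\label{eq:old}
\|u_{\Phi_N}-\Phi_N\|_{W^{s,p}(\R^n)}\to0,
\end{equation}
uses it to replace the solution by its datum in the DN pairing, and then computes the limit of the energy of $\Phi_N$. The only proof for $p\ne2$ known to us is that of \cite[Section~4]{KLZ}. There \eqref{eq:old} comes from strong monotonicity inequalities, a bound for the interaction between $W$ and $\Omega$, and an absorption argument. The replacement step uses a further inequality for the nonlinearity. Both steps are carried out separately for $p\ge2$ and $p<2$, and the last step uses cutoff functions and a fractional product rule.

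\subsection{Main results}

We prove the following form of \cite[Theorem~1.1]{KLZ}.

\begin{theorem}[Exterior reconstruction on the diagonal]\label{thm:main}
Let $W\subset\Omega_e$ be open and $x_0\in W$. There are functions $\Phi_N\in C_c^\infty(W)$, $N\in\N$, independent of $\sigma$, with the following properties:
\begin{enumerate}[(i)]
\item\label{i} $[\Phi_N]_{W^{s,p}(\R^n)}=1$ for every $N$;
\item\label{ii} $\|\Phi_N\|_{W^{t,p}(\R^n)}\to0$ whenever $0\le t<s$;
\item\label{iii} the supports of $\Phi_N$ shrink to $\{x_0\}$.
\end{enumerate}
For every $\sigma$ which satisfies \eqref{eq:ell} and is continuous at the point $(x_0,x_0)$, one has
\begin{equation}\label{eq:formula}
\lim_{N\to\infty}\langle\Lambda_\sigma\Phi_N,\Phi_N\rangle=\sigma(x_0,x_0).
\end{equation}
\end{theorem}

In \cite{KLZ} it is assumed that $W\Subset\Omega_e$, that the family $(\sigma(z,\cdot))_{z\in\R^n}$ is equicontinuous at $x_0$, and that $\sigma(\cdot,x_0)\in C(W)$. The last two conditions give continuity at $(x_0,x_0)$, since
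\[
|\sigma(x,y)-\sigma(x_0,x_0)|\le\sup_{z\in\R^n}|\sigma(z,y)-\sigma(z,x_0)|+|\sigma(x,x_0)-\sigma(x_0,x_0)|.
\]
So Theorem~\ref{thm:main} contains their theorem.

Our proof dispenses with \eqref{eq:old} and with the replacement step. It rests on the inequalities
\begin{equation}\label{eq:idea}
\text{energy of $f$ on $W\times W$}\ \le\ \langle\Lambda_\sigma f,f\rangle\ \le\ \text{energy of $f$ on $\R^n\times\R^n$}.
\end{equation}
The right one is the Dirichlet principle, and the left one holds because $u_f=f$ in $W$. Neither bound involves the solution, and for concentrating data they have the same limit.

The ingredients have precedents. The functions $\Phi_N$ are, up to the choice of profile, those of \cite{KLZ}, which follow \cite{KV,CRZ}. For $p=2$, rescaling the energy density of $\Phi_N$ into an approximate identity is used in \cite[Lemma~2.1]{UZ}. Lin, Railo and Zimmermann \cite[Appendix~A]{LRZ} observed that the part of the energy on $\Omega_e\times\Omega_e$ is what makes exterior determination possible. Our contribution is to use \eqref{eq:idea} in place of \eqref{eq:old}, which we have not seen in the literature.

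The consequences drawn in \cite[Propositions~1.2--1.4]{KLZ} follow as they do there. To state them, let $W\subset\Omega_e$ be open and nonempty, let $\sigma_1,\sigma_2$ satisfy \eqref{eq:ell} and be continuous at $(x,x)$ for each $x\in W$, and put $\Sigma_j(x)=\sigma_j(x,x)$.

\begin{proposition}[Exterior determination]\label{prop:det}
If $\Lambda_{\sigma_1}f|_W=\Lambda_{\sigma_2}f|_W$ for every $f\in C_c^\infty(W)$, then $\Sigma_1$ and $\Sigma_2$ agree in $W$.
\end{proposition}

\begin{proposition}[Exterior stability]\label{prop:stab}
One has
\[
\|\Sigma_1-\Sigma_2\|_{L^\infty(W)}\le\sup_{f,g}|\langle\Lambda_{\sigma_1}f-\Lambda_{\sigma_2}f,g\rangle|,
\]
where $f$ and $g$ range over the closed unit ball of $\Wt(W)$.
\end{proposition}

\begin{proposition}[Global uniqueness]\label{prop:uniq}
If, in the situation of Proposition~\ref{prop:det}, both $\Sigma_j$ are real-analytic in $\R^n$, then they agree in $\R^n$.
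\end{proposition}

\subsection{Organization of the article}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:forward} contains the standard facts needed to define the DN map, with proofs, so that no result of \cite{KLZ} is used. Theorem~\ref{thm:main} is proved in Section~\ref{sec:rec} and the three propositions in Section~\ref{sec:cons}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

All functions are real-valued. For $0<t<1$, the Banach space $W^{t,p}(\R^n)$ is defined by the norm
\[
\|u\|_{W^{t,p}(\R^n)}^p=\|u\|_{L^p(\R^n)}^p+[u]_{W^{t,p}(\R^n)}^p,\qquad
[u]_{W^{t,p}(\R^n)}^p=\int_{\R^{2n}}\frac{|u(x)-u(y)|^p}{|x-y|^{n+tp}}\,dxdy,
\]
and $W^{0,p}(\R^n)=L^p(\R^n)$. These spaces contain $C_c^\infty(\R^n)$. For $U$ open, $\Wt(U)$ is the closure of $C_c^\infty(U)$ in $W^{s,p}(\R^n)$. Its elements vanish a.e.\ outside $U$.

Suppose that $\Omega\subset B_R(0)$ and $v\in\Wt(\Omega)$. Keeping only the pairs $x\in\Omega$, $y\in B_{2R}(0)\setminus B_R(0)$ in the seminorm gives the Poincar\'e inequality
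\begin{equation}\label{eq:poincare}
[v]_{W^{s,p}(\R^n)}^p\ge\frac{|B_{2R}(0)\setminus B_R(0)|}{(3R)^{n+sp}}\,\|v\|_{L^p(\R^n)}^p .
\end{equation}

\subsection{Nonlocal operators}

As in \cite{MS,KLZ}, we write
\[
d_su(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\mu=\frac{dxdy}{|x-y|^n},
\]
and $\Div_s$ is the formal adjoint of $d_s$ with respect to $\mu$. For $u,v\in W^{s,p}(\R^n)$ and open $U\subset\R^n$ we set
\[
A_\sigma(u,v)=\int_{\R^{2n}}\sigma|d_su|^{p-2}d_su\,d_sv\,d\mu,\qquad
E_\sigma(u;U)=\int_{U\times U}\sigma|d_su|^p\,d\mu,
\]
where $|a|^{p-2}a=0$ for $a=0$. We abbreviate $E_\sigma(u)=E_\sigma(u;\R^n)=A_\sigma(u,u)$. The form $A_\sigma$ is linear in its second argument, and H\"older's inequality in $L^p(\sigma\,d\mu)$ reads
\begin{equation}\label{eq:holder}
|A_\sigma(u,v)|\le E_\sigma(u)^{1-1/p}E_\sigma(v)^{1/p}.
\end{equation}

\section{The forward problem and DN map}\label{sec:forward}

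\subsection{Well-posedness}

\begin{definition}[Weak solutions]
Given $f\in W^{s,p}(\R^n)$, a weak solution of \eqref{eq:pde} is a function $u\in f+\Wt(\Omega)$ with $A_\sigma(u,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega)$. By \eqref{eq:holder} and density, this identity then holds for all $\varphi\in\Wt(\Omega)$.
\end{definition}

\begin{lemma}[Dirichlet principle]\label{lem:dirichlet}
For each $f\in W^{s,p}(\R^n)$, problem \eqref{eq:pde} has exactly one weak solution $u_f$, and
\begin{equation}\label{eq:dirichlet}
A_\sigma(u_f,v)=E_\sigma(u_f)\le E_\sigma(v)\qquad\text{for all }v\in f+\Wt(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be any weak solution and $v\in f+\Wt(\Omega)$. Testing with $u-v$ and using \eqref{eq:holder}, we get
\[
E_\sigma(u)=A_\sigma(u,v)\le E_\sigma(u)^{1-1/p}E_\sigma(v)^{1/p},
\]
which gives \eqref{eq:dirichlet}. In particular, any two weak solutions $u_1,u_2$ minimize $E_\sigma$ on $f+\Wt(\Omega)$. Strict convexity of $|\cdot|^p$ forces $d_su_1=d_su_2$ a.e., and then $u_1=u_2$ by \eqref{eq:poincare}.

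For existence, note that $E_\sigma^{1/p}$ is an equivalent norm on $\Wt(\Omega)$ by \eqref{eq:ell} and \eqref{eq:poincare}. Hence $\{d_sv:v\in f+\Wt(\Omega)\}$ is a closed affine subspace of the reflexive space $L^p(\sigma\,d\mu)$. A nonempty closed convex subset of a reflexive Banach space has an element of least norm \cite[Corollary~3.23]{Brezis}. Write this element as $d_su$ with $u\in f+\Wt(\Omega)$. For $\varphi\in\Wt(\Omega)$, the function $\tau\mapsto E_\sigma(u+\tau\varphi)$ is minimal at $\tau=0$. For $|\tau|\le1$ the $\tau$-derivative of its integrand is dominated by $p\sigma(|d_su|+|d_s\varphi|)^p\in L^1(\mu)$, so differentiation gives $A_\sigma(u,\varphi)=0$.
\end{proof}

\subsection{DN maps}

The DN map is now defined by
\[
\langle\Lambda_\sigma f,g\rangle=A_\sigma(u_f,g),\qquad f,g\in W^{s,p}(\R^n).
\]
This number depends only on the classes of $f$ and $g$ modulo $\Wt(\Omega)$, and it is the pairing used in \cite{KLZ}.

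\section{Exterior reconstruction}\label{sec:rec}

\begin{lemma}[Two-sided energy bound]\label{lem:two}
If $W\subset\Omega_e$ is open and $f\in W^{s,p}(\R^n)$, then
\begin{equation}\label{eq:two}
E_\sigma(f;W)\le\langle\Lambda_\sigma f,f\rangle\le E_\sigma(f;\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=f$ in \eqref{eq:dirichlet} gives $\langle\Lambda_\sigma f,f\rangle=E_\sigma(u_f)\le E_\sigma(f)$. Since the energy density is nonnegative and $u_f=f$ a.e.\ in $W$, we also have $E_\sigma(u_f)\ge E_\sigma(u_f;W)=E_\sigma(f;W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r>0$ with $B_r(x_0)\subset W$ and a nonzero $\phi\in C_c^\infty(B_r(0))$. As $\phi$ is not constant, we may normalize it so that $[\phi]_{W^{s,p}(\R^n)}=1$. Put
\[
\Phi_N(x)=N^{n/p-s}\phi(N(x-x_0)).
\]
Then $\supp\Phi_N\subset B_{r/N}(x_0)$. The substitution $x=x_0+\xi/N$, $y=x_0+\eta/N$ gives, for $0<t\le s$,
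\[
\|\Phi_N\|_{L^p(\R^n)}=N^{-s}\|\phi\|_{L^p(\R^n)},\qquad
[\Phi_N]_{W^{t,p}(\R^n)}=N^{t-s}[\phi]_{W^{t,p}(\R^n)} .
\]
This proves \ref{i}--\ref{iii}.

Let $U$ be either $W$ or $\R^n$, and let $\mathbf 1_{U\times U}$ be the indicator function of $U\times U$. The same substitution gives
\begin{equation}\label{eq:scaled}
E_\sigma(\Phi_N;U)=\int_{\R^{2n}}(\mathbf 1_{U\times U}\,\sigma)\Big(x_0+\frac\xi N,\,x_0+\frac\eta N\Big)\,\frac{|\phi(\xi)-\phi(\eta)|^p}{|\xi-\eta|^{n+sp}}\,d\xi d\eta .
\end{equation}
The first factor is bounded by $\lambda^{-1}$. It tends to $\sigma(x_0,x_0)$ for every $(\xi,\eta)$, because $x_0$ is an interior point of $U$ and $\sigma$ is continuous at $(x_0,x_0)$. The second factor has integral one. By dominated convergence, $E_\sigma(\Phi_N;U)\to\sigma(x_0,x_0)$ for both choices of $U$. Now \eqref{eq:two} with $f=\Phi_N$ yields \eqref{eq:formula}.
\end{proof}

The following two remarks are not needed for the theorem. They show that the same argument covers variants found in earlier work.

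\begin{remark}[Other sequences]
As in \cite[Section~4]{KLZ}, formula \eqref{eq:formula} holds for every sequence in $C_c^\infty(W)$ with properties \ref{i}--\ref{iii}. Indeed, fix $\rho>0$. Once $\supp\Phi_N\subset B_\rho(x_0)$, the probability measure $|d_s\Phi_N|^p\,d\mu$ gives the complement of $B_{2\rho}(x_0)\times B_{2\rho}(x_0)$ a mass of at most
\[
2\|\Phi_N\|_{L^p(\R^n)}^p\int_{|h|\ge\rho}\frac{dh}{|h|^{n+sp}},
\]
which tends to zero. The function $\mathbf 1_{U\times U}\,\sigma$ is bounded and continuous at $(x_0,x_0)$, so both sides of \eqref{eq:two} again tend to $\sigma(x_0,x_0)$.
\end{remark}

\begin{remark}[Lebesgue points]
For the sequence constructed above, it is enough that $(x_0,x_0)$ be a Lebesgue point of $\sigma$ in $\R^{2n}$. The first factor in \eqref{eq:scaled} then tends to $\sigma(x_0,x_0)$ in $L^1_{\mathrm{loc}}(\R^{2n})$. Every subsequence therefore has a further subsequence converging a.e., and dominated convergence applies to it. If $\sigma(x,y)=a(x)a(y)$ with $a$ bounded, the condition holds at each Lebesgue point $x_0$ of $a$, since
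\[
|a(x)a(y)-a(x_0)^2|\le\big(|a(x)-a(x_0)|+|a(y)-a(x_0)|\big)\sup|a|.
\]
Thus the exterior determination result of \cite{UZ} extends to all $1<p<\infty$.
\end{remark}

\section{Proofs of Propositions~\ref{prop:det}, \ref{prop:stab} and \ref{prop:uniq}}\label{sec:cons}

Fix $x_0\in W$. The sequence $(\Phi_N)$ does not depend on the coefficient, so Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:diff}
\Sigma_1(x_0)-\Sigma_2(x_0)=\lim_{N\to\infty}\langle\Lambda_{\sigma_1}\Phi_N-\Lambda_{\sigma_2}\Phi_N,\Phi_N\rangle .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
By hypothesis, every term of the sequence in \eqref{eq:diff} is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Uniqueness of solutions gives $u_{cf}=cu_f$ for $c>0$, so that $\langle\Lambda_{\sigma_j}(cf),cf\rangle=c^p\langle\Lambda_{\sigma_j}f,f\rangle$. If $M$ denotes the supremum in the statement, the $N$-th term in \eqref{eq:diff} thus has modulus at most $M\|\Phi_N\|_{W^{s,p}(\R^n)}^p$. This bound tends to $M$ by \ref{i} and \ref{ii}.
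\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
The real-analytic function $\Sigma_1-\Sigma_2$ vanishes on the nonempty open set $W$ by Proposition~\ref{prop:det}, and hence on $\R^n$.
\end{proof}

\end{document}
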